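\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Sheffer sequences and the critical line]{On the zero distribution of the Sheffer sequences generated by $Q(z)^xQ(-z)^{1-x}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H_n)_{n\ge0}$ be the Sheffer sequence generated by $Q(z)^xQ(-z)^{1-x}$. For a quadratic $Q$ with two distinct positive zeros, Cheon, Forg\'acs, Kim and Tran showed that the zeros of $H_n$ other than $0$ and $1$ lie on the line $\Re x=1/2$ when $n$ is large. We prove this for every $n\ge3$ and every real-rooted quadratic $Q$ with $Q(0)Q'(0)\neq0$, and we show that it fails when $Q$ has non-real zeros. For $Q$ of any higher degree with distinct positive zeros, we give an explicit condition that is necessary and sufficient for the conclusion to hold for all large $n$.
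\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{Sheffer sequence} is a sequence of polynomials whose exponential generating function has the form $g(z)e^{xf(z)}$, with $f(0)=0$ and $g(0)f'(0)\ne0$. A classical example is generated by $(1-z)^x(1+z)^{p-x}$ with $p<0$. Its members are, up to a change of variable, Meixner--Pollaczek polynomials, and orthogonality places their zeros on the line $\Re x=p/2$. This is the ``local Riemann hypothesis'' of Bump, Choi, Kurlberg and Vaaler \cite{BCKV}. If $1-z$ is replaced by a real polynomial $Q$ with $Q(0)Q'(0)\ne0$, we obtain the sequences
\begin{equation}\label{eq:gen}
\sum_{n=0}^\infty H^{(p)}_n(x)\frac{z^n}{n!}=Q(z)^xQ(-z)^{p-x},\qquad H_n:=H_n^{(1)} .
\end{equation}
Their zeros are still symmetric about the line $\Re x=p/2$, but in general there is no orthogonality to keep them on it.

Cheon, Forg\'acs, Kim and Tran \cite[Theorem 5]{CFKT} considered $Q(z)=(z_1-z)(z_2-z)$ with $0<z_1<z_2$. Using the saddle point method, they proved that for all large $n$ the zeros of $H_n$ other than $0$ and $1$ lie on the critical line $\Re x=1/2$. Cheon, Forg\'acs and Tran later allowed additional even factors in the generating function, first for the same $Q$ and large $n$ \cite[Theorem 8]{CFT1}, and then for linear $Q$ \cite{CFT2}. These results leave open the case of small $n$, the remaining quadratics, and all $Q$ of higher degree.

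We settle the quadratic case. The conclusion holds for \emph{every} $n\ge3$ when $Q$ has real zeros, and otherwise it fails for all large $n$ (Theorem \ref{thm:quad}). In higher degree, positivity of the zeros of $Q$ is no longer enough, and we find the exact condition (Theorem \ref{thm:high}). For example, the conclusion holds for large $n$ when $Q(z)=(1-z)(16-z)(17-z)$. When $Q(z)=(1-z)(2-z)(3-z)$, a positive proportion of the zeros are neither real nor on the critical line. For $\deg Q\geq 3$ we reach every $n$ in the case $p=0$, but only large $n$ in the case $p=1$. We do not treat the additional factors of \cite{CFT1,CFT2}.

\subsection{Organization}
Part I deals with quadratic $Q$. We write $H_n$ as a beta transform of a dilated Gegenbauer polynomial (Lemma \ref{lem:rep}), and place it in a two-parameter family that satisfies recurrences with non-negative coefficients (Lemma \ref{lem:rec}). The zeros are then located by induction (Propositions \ref{prop:pos} and \ref{prop:neg}). Lemma \ref{lem:cont}, which applies in any degree, supplies the negative results.

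Part II deals with higher degree. In Section \ref{sec:curve} we construct the curve of saddle points, the analogue of the curve $\zeta$ of \cite{CFKT}. In Section \ref{sec:deform} we integrate along a rescaled copy of this curve, where one integration by parts determines the sign of the integral (Proposition \ref{prop:key}). Section \ref{sec:zeros} completes the proof.

Dividing $Q$ by $Q(0)$ and rescaling $z$ do not move the zeros of $H_n^{(p)}$, so we may assume that $Q(0)=1$ and $Q'(0)<0$. Throughout, we set
\[
f(z)=\log\frac{Q(-z)}{Q(z)},\qquad \phi(z)=zf'(z),\qquad x=\frac p2-s .
\]
The right side of \eqref{eq:gen} is then $(Q(z)Q(-z))^{p/2}e^{sf(z)}$, the polynomial $H_n^{(p)}$ has degree $n$, and the line $\Re x=p/2$ is the imaginary axis of the $s$-plane.

\section{Part I - Quadratic polynomials}

The goal of this part is the following theorem.

\begin{thm}\label{thm:quad}
Let $Q$ be a real quadratic polynomial with $Q(0)Q'(0)\ne0$.
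\begin{itemize}
\item[(i)] Suppose that the zeros of $Q$ are real. Then for every $n\ge3$ we have $H_n(x)=x(x-1)\widetilde H_n(x)$, where all zeros of the polynomial $\widetilde H_n$ lie on the line $\Re x=1/2$. If the zeros of $Q$ are distinct, then the zeros of $\widetilde H_n$ are simple and strictly interlace those of $\widetilde H_{n+1}$ along this line.
\item[(ii)] Suppose that the zeros of $Q$ are real and $p<0$. Then the assertions about $\widetilde H_n$ in (i) hold for $H_n^{(p)}$, $n\ge1$, with the line $\Re x=p/2$.
\item[(iii)] Suppose that the zeros of $Q$ are not real. Then there is a $\delta>0$ such that, for all large $n$, at least $\delta n$ zeros of $H_n$ lie off the line $\Re x=1/2$.
\end{itemize}
\end{thm}

After rescaling $z$ we may write $Q(z)=1-2z+cz^2$. The zeros of $Q$ are real when $c\le1$, and real and distinct when $c<1$. Since $H_2(x)=2c+16x(x-1)$, the bound $n\ge3$ in (i) cannot be lowered.

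\subsection{A representation by Gegenbauer polynomials}

For $\mu>0$, a polynomial $P\in\mathbb C[y]$ and $|\Re s|<\mu/2$, let
\[
B_\mu[P](s)=\frac{\int_{-1}^1P(y)w(y)\,dy}{\int_{-1}^1w(y)\,dy},\qquad w(y)=(1+y)^{\mu/2+s-1}(1-y)^{\mu/2-s-1}.
\]
Since $((1-y^2)w)'=(2s-\mu y)w$, integration by parts gives
\begin{equation}\label{eq:S}
B_\mu[(y^2-1)P'+\mu yP]=2s\,B_\mu[P].
\end{equation}
Taking $P=y^k$, we find that $b_k=B_\mu[y^k]$ satisfies
\[
b_0=1,\qquad (k+\mu)b_{k+1}=2sb_k+kb_{k-1}.
\]
Thus $b_k$ is a real polynomial in $s$ of degree $k$ and parity $(-1)^k$, and we regard $B_\mu$ as a degree-preserving linear map on polynomials. The function $F(u)=(1-u)^{-\mu/2-s}(1+u)^{-\mu/2+s}$ satisfies $(1-u^2)F'=(2s+\mu u)F$, so its Taylor coefficients are $(\mu)_kb_k/k!$, where $(\mu)_k$ is the rising factorial. Applying $B_\mu$ coefficientwise, we may write this as
\begin{equation}\label{eq:Bgen}
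B_\mu[(1-uy)^{-\mu}]=(1-u)^{-\mu/2-s}(1+u)^{-\mu/2+s}.
\end{equation}

For $\alpha>0$ we define $C_m^\alpha$ and $h_m^\alpha$ by
\[
\sum_{m=0}^\infty C_m^\alpha(y)z^m=(1-2yz+cz^2)^{-\alpha},\qquad h_m^\alpha(s)=B_\mu[C_m^\alpha](s),
\]
with $C_{-1}^\alpha=h_{-1}^\alpha=0$. The polynomial $h_m^\alpha$ is real, of degree $m$ and parity $(-1)^m$. For $c=1$ the $C_m^\alpha$ are the Gegenbauer polynomials and the $h_m^\alpha$ are continuous Hahn polynomials; see \cite{Koelink}, and \cite{CL} for related Mellin transforms with critical zeros. We need general $c$.

\begin{lem}\label{lem:rep}
If $p<0$, then $H_n^{(p)}(x)=n!\,h_n^\alpha(s)$ with $\alpha=\mu=-p$. If $p=1$ and $n\ge3$, then
\[
H_n(x)=8\,n!\,x(x-1)\,h_{n-2}^{\alpha}(s)\qquad\text{with }\alpha=1,\ \mu=3.
\]
\end{lem}

\begin{proof}
Put $u=2z/(1+cz^2)$, so that $Q(\pm z)=(1+cz^2)(1\mp u)$. The first claim follows on multiplying \eqref{eq:Bgen} by $(1+cz^2)^{-\mu}$. For the second, let $x=1/2-s$ and note that
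\[
\frac{d^2}{du^2}(1-u)^x(1+u)^{1-x}=4x(x-1)(1-u)^{-3/2-s}(1+u)^{-3/2+s}.
\]
We expand the right side by \eqref{eq:Bgen} with $\mu=3$, and integrate twice using $(3)_k/k!=(k+1)(k+2)/2$. This gives
\[
(1-u)^x(1+u)^{1-x}=1+(1-2x)u+2x(x-1)u^2B_3[(1-uy)^{-1}].
\]
Multiplying by $1+cz^2$, we arrive at
\[
Q(z)^xQ(-z)^{1-x}=1+2(1-2x)z+cz^2+8x(x-1)z^2B_3[(1-2yz+cz^2)^{-1}].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:rec}
For $\alpha,\mu>0$ and $m\ge0$,
\begin{align}
\frac{(m+1)(m+\mu)}{2(m+\alpha)}h_{m+1}^\alpha&=2s\,h_m^\alpha+c\,\frac{(m+2\alpha-1)(m+2\alpha-\mu)}{2(m+\alpha)}h_{m-1}^\alpha+2\alpha(1-c)h_{m-1}^{\alpha+1},\label{eq:R1}\\
\frac{(m+1)(m+\mu)}{2\alpha}h_{m+1}^\alpha&=2s\,h_m^{\alpha+1}+c(2\alpha+1-\mu)h_{m-1}^{\alpha+1}+2(\alpha+1)(1-c)h_{m-1}^{\alpha+2}.\label{eq:R2}
\end{align}
\end{lem}

\begin{proof}
The standard Gegenbauer identities \cite[\S4.7]{Szego} take the following form for general $c$, by homogeneity:
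\begin{align}
(C_m^\alpha)'&=2\alpha C_{m-1}^{\alpha+1},\label{eq:G1}\\
(y^2-c)(C_m^\alpha)'&=myC_m^\alpha-c(m+2\alpha-1)C_{m-1}^\alpha,\label{eq:G2}\\
2(m+\alpha)yC_m^\alpha&=(m+1)C_{m+1}^\alpha+c(m+2\alpha-1)C_{m-1}^\alpha,\label{eq:G3}\\
2\alpha(yC_m^{\alpha+1}-cC_{m-1}^{\alpha+1})&=(m+1)C_{m+1}^\alpha.\label{eq:G4}
\end{align}
We apply \eqref{eq:S} to $C_m^\alpha$, write $y^2-1=(y^2-c)-(1-c)$, and use \eqref{eq:G1} and \eqref{eq:G2}. The result is
\begin{equation}\label{eq:R0}
(m+\mu)B_\mu[yC_m^\alpha]=2s\,h_m^\alpha+c(m+2\alpha-1)h_{m-1}^\alpha+2\alpha(1-c)h_{m-1}^{\alpha+1}.
\end{equation}
Combining \eqref{eq:R0} with \eqref{eq:G3} gives \eqref{eq:R1}. Combining \eqref{eq:R0} for $\alpha+1$ with \eqref{eq:G4} gives \eqref{eq:R2}.
\end{proof}

\subsection{The zeros of the polynomials $h_m^\alpha$}

We call a rational function \emph{positive} if it is analytic with positive real part in the half-plane $\Re s>0$. The reciprocal of a positive function is positive, and its poles on the imaginary axis are simple, with positive residues. If a positive function $F$ is purely imaginary on that axis, then $F(it)/i$ is strictly increasing between poles, so the zeros and poles of $F$ on the axis alternate.

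\begin{prop}\label{prop:pos}
Let $0\le c\le1$, $\alpha,\mu>0$ and $2\alpha+1\ge\mu$. Then all zeros of $h_m^\alpha$ are purely imaginary. If $c<1$, they are simple and strictly interlace those of $h_{m+1}^\alpha$.
\end{prop}

\begin{proof}
Fix $\mu$, and call $\alpha>0$ admissible if $2\alpha+1\ge\mu$. If $\alpha$ is admissible, then so is $\alpha+1$, and for $m\geq1$ all numerical coefficients in \eqref{eq:R1} and \eqref{eq:R2} are non-negative. We claim that, for all admissible $\alpha$ and all $m\ge0$, the polynomial $h_{m+1}^\alpha$ has no zero in $\Re s>0$ and the functions
\begin{equation}\label{eq:ratios}
h_{m+1}^\alpha/h_m^\alpha\qquad\text{and}\qquad h_{m+1}^\alpha/h_m^{\alpha+1}
\end{equation}
are positive.

For $m=0$ both functions equal $4\alpha s/\mu$. Suppose the claim holds for $m-1$. Divide \eqref{eq:R1} by $h_m^\alpha$ and \eqref{eq:R2} by $h_m^{\alpha+1}$. Each right side becomes $2s$ plus a non-negative combination of reciprocals of positive functions, and so has positive real part at every point of $\Re s>0$. This proves the claim. By parity there are no zeros in $\Re s<0$ either.

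Now let $c<1$. We show by induction that both fractions in \eqref{eq:ratios} are in lowest terms, which is clear for $m=0$. By the induction hypothesis, each zero of $h_m^\alpha$ is a pole of the positive function $h_{m-1}^{\alpha+1}/h_m^\alpha$. Hence it is a simple zero, and the residue there is positive. The residue of $h_{m-1}^\alpha/h_m^\alpha$ is also positive. As $1-c>0$, equation \eqref{eq:R1} shows that $h_{m+1}^\alpha/h_m^\alpha$ has a pole at each zero of $h_m^\alpha$, so this fraction is in lowest terms. The same argument with \eqref{eq:R2} handles the second fraction. Finally, $h_{m+1}^\alpha/h_m^\alpha$ is real and odd, hence purely imaginary on the imaginary axis, and strict interlacing follows.
\end{proof}

For $c<0$ we use a shift argument of the kind employed in \cite{BCKV} and by Rodr\'iguez-Villegas \cite{RV}.

\begin{prop}\label{prop:neg}
Let $c<0$ and $\alpha,\mu>0$. Then the zeros of $h_m^\alpha$ are purely imaginary and simple, and they strictly interlace those of $h_{m+1}^\alpha$.
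\end{prop}

\begin{proof}
We first show, by induction on the degree and for all $\mu>0$ at once, that $B_\mu$ maps polynomials with only purely imaginary zeros to polynomials with only simple, purely imaginary zeros. The definition of $B_\mu$ gives
\[
\mu B_\mu[(1\pm y)P](s)=(\mu\pm2s)\,q(s\pm\tfrac12),\qquad q=B_{\mu+1}[P].
\]
Hence, for real $\beta$,
\[
2\mu B_\mu[(y-i\beta)P](s)=(1-i\beta)(\mu+2s)q(s+\tfrac12)-(1+i\beta)(\mu-2s)q(s-\tfrac12).
\]
Suppose that the zeros of $q$ are purely imaginary. Comparing linear factors, we see that the first term has strictly larger modulus than the second when $\Re s>0$, and strictly smaller modulus when $\Re s<0$. On the axis $s=it$ neither term vanishes, and the argument of their quotient has positive derivative in $t$. The zeros of the difference are therefore purely imaginary and simple.

By \eqref{eq:G3}, the real polynomials $P_m(y)=i^{-m}C_m^\alpha(iy)$ satisfy
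\[
(m+1)P_{m+1}=2(m+\alpha)yP_m-|c|(m+2\alpha-1)P_{m-1}.
\]
They are thus orthogonal, and $P_m$ and $P_{m+1}+\beta P_m$ have only real zeros for all real $\beta$. Applying the first paragraph to $C_m^\alpha$ and $C_{m+1}^\alpha+i\beta C_m^\alpha$, we find that every non-zero real combination of $i^{-m}h_m^\alpha(it)$ and $i^{-m-1}h_{m+1}^\alpha(it)$ has only simple real zeros in $t$. The Wronskian of these two polynomials then has no real zero, so their zeros strictly interlace.
\end{proof}

\subsection{Zeros off the critical line}

In the next lemma $Q$ may have any degree. For large $|s|$, let $\psi(s)$ be the solution $z$ near $0$ of the equation $s\phi(z)=1$.

\begin{lem}\label{lem:cont}
Let $p\in\mathbb R$, and let $\mathcal U$ be the open right half-plane or the open first quadrant. Suppose that $\mathcal H_n(s):=H_n^{(p)}(p/2-s)/n!$ has $o(n)$ zeros in $\mathcal U$ along some subsequence. Then $\psi$ continues analytically to a zero-free function on $\mathcal U$.
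\end{lem}

\begin{proof}
Let $g(z)=(Q(z)Q(-z))^{p/2}$ and $\psi=\psi(s)$. For large $|s|$, Cauchy's formula gives
\[
\mathcal H_n(ns)=\frac{e^{nsf(\psi)}}{2\pi\psi^n}\int_{-\pi}^\pi g(\psi e^{i\theta})e^{n\Lambda(\theta)}d\theta,\qquad \Lambda(\theta)=s\bigl(f(\psi e^{i\theta})-f(\psi)\bigr)-i\theta .
\]
Here $\Lambda(0)=\Lambda'(0)=0$. As $s\to\infty$, we have $\Lambda(\theta)\to e^{i\theta}-1-i\theta$ in $C^3[-\pi,\pi]$, and $g(\psi e^{i\theta})\to1$. Thus there is an $s_0$ such that, for $|s|\ge s_0$,
\[
\Re\Lambda(\theta)\le-\theta^2/10,\qquad |\Lambda''(0)+1|\le1/2,\qquad |\Lambda'''|\le2,\qquad |g(\psi e^{i\theta})-1|\le1/2 .
\]
By Laplace's method, the integral equals $g(\psi)\sqrt{-2\pi/(n\Lambda''(0))}\,(1+o(1))$, uniformly for $|s|\ge s_0$. Consequently, for large $n$ the zeros of $\mathcal H_n(ns)$ lie in $|s|<s_0$, and
\[
\frac1n\frac{d}{ds}\log\mathcal H_n(ns)\longrightarrow\frac d{ds}\bigl(sf(\psi)-\log\psi\bigr)=f(\psi(s))\qquad(|s|>s_0).
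\]
Take a weak limit, along the given subsequence, of the normalized zero counting measures of $\mathcal H_n(ns)$. It has no mass in $\mathcal U$, so its Cauchy transform $\mathcal C(s)$ is analytic in $\mathcal U$. Moreover $\mathcal C(s)=f(\psi(s))$ for $|s|>s_0$, and differentiating gives $\psi'/\psi=s\,\mathcal C'(s)$. As $\mathcal U$ is simply connected, integrating and exponentiating yields the continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Both pairs $(\alpha,\mu)$ in Lemma \ref{lem:rep} satisfy $2\alpha+1\ge\mu$. Thus (i) and (ii) follow from Propositions \ref{prop:pos} and \ref{prop:neg}.

Suppose that $c>1$ and that (iii) fails. By Lemma \ref{lem:cont}, $v=1/\psi-c\psi$ is analytic in $\Re s>0$. Direct computation gives $\phi(\psi)=4v/(v^2+4c-4)$, so the equation $s\phi(\psi)=1$ reads
\[
(v-2s)^2=4(s^2-c+1).
\]
The right side has a simple zero at $s=\sqrt{c-1}>0$, which is impossible for the square of an analytic function.
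\end{proof}

\section{Part II - Polynomials of higher degree}

We now take $Q$ of degree $d\geq3$, with positive zeros of which the smallest is simple.

\begin{thm}\label{thm:high}
Let $d\ge3$, $0<z_1<z_2\le\dots\le z_d$ and $Q(z)=\prod_{j=1}^d(z_j-z)$. Consider the condition
\begin{equation}\label{eq:crit}
\sum_{j=1}^d\frac{z_j(z_j^2-y^2)}{(z_j^2+y^2)^2}\le0\qquad\text{for some }y\in(0,\sqrt{z_1z_2}).
\end{equation}
\begin{itemize}
\item[(i)] Suppose that \eqref{eq:crit} holds. Then for all large $n$, the polynomial $H_n$ vanishes at $0$ and $1$, and its other $n-2$ zeros are simple and lie on the line $\Re x=1/2$. Moreover, for every $n\geq1$ all zeros of $H_n^{(0)}$ lie on the line $\Re x=0$.
\item[(ii)] Suppose that \eqref{eq:crit} fails, and let $p\in\mathbb R$. Then there is a $\delta>0$ such that, for all large $n$, at least $\delta n$ zeros of $H_n^{(p)}$ are neither real nor on the line $\Re x=p/2$.
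\end{itemize}
\end{thm}

\begin{rem}
Condition \eqref{eq:crit} holds whenever $\sum_{j\ge2}z_1/z_j\le1/8$, as one sees by taking $y=\sqrt3\,z_1$.

It fails whenever $z_2\le(3+2\sqrt2)z_1$, whatever the other zeros are. Indeed, the first two terms of the sum add up to
\[
\frac d{dy}\,\frac{(z_1+z_2)Y}{Y^2+(z_2-z_1)^2},\qquad Y=y+\frac{z_1z_2}{y}.
\]
This is positive, because $Y$ is decreasing in $y$ and $Y>2\sqrt{z_1z_2}\ge z_2-z_1$. The remaining terms are positive too. These two observations cover the examples in the introduction.
\end{rem}

As before we divide $Q$ by $Q(0)$. We have $\phi(z)=\sum_j2z_jz/(z_j^2-z^2)$, and the sum in \eqref{eq:crit} equals $\phi'(iy)/2$. Writing $\ell_j=\log(r/z_j)$, we find that
\begin{equation}\label{eq:polar}
\phi(re^{i\theta})=\sum_{j=1}^d\frac{-\sinh\ell_j\cos\theta+i\cosh\ell_j\sin\theta}{\sinh^2\ell_j+\sin^2\theta}.
\end{equation}
In particular $\Im\phi>0$ in the upper half-plane, and $\Re\phi(re^{i\theta})/\cos\theta$ extends continuously to $\theta=\pi/2$, with the value $r\phi'(ir)$. We also set $\omega=1/\phi$.

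\subsection{The curve of saddle points}\label{sec:curve}

In this section and the next we assume \eqref{eq:crit}. Let $y_0$ be the smallest positive zero of $\phi'(iy)$, so that $z_1<y_0<\sqrt{z_1z_2}$. The following lemma produces a curve around the origin on which $\omega$ is purely imaginary. Curves of this kind also govern the reality of the limiting spectra of banded Toeplitz matrices \cite{SS}.

\begin{lem}\label{lem:curve}
The function $\omega$ is analytic on $0<|z|\le y_0$. There are $T>0$ and a continuous curve $\zeta:[-T,T]\to\mathbb C$ with
\[
\zeta(0)=z_1,\qquad\zeta(T)=iy_0,\qquad\zeta(-u)=\overline{\zeta(u)},\qquad\omega(\zeta(u))=-iu,
\]
which has the following properties.
\begin{itemize}
\item[(i)] The curve is real analytic on $(-T,T)$, and there is a $\kappa\in(0,1/2]$ such that $\zeta^{(j)}(u)=\mathcal O((T-|u|)^{\kappa-j})$ for $j=1,2$.
\item[(ii)] Both $|\zeta|$ and $\arg\zeta$ are strictly increasing on $[0,T]$, the latter from $0$ to $\pi/2$.
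\item[(iii)] $\Re\phi(\rho\zeta(u))>0$ for $0<\rho<1$ and $|u|<T$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z_1<r\le y_0$ and $\sigma_j=|\sinh\ell_j|$. Then $0<\sigma_1<\sigma_j$ for $j\ge2$, and \eqref{eq:polar} gives
\[
\Re\phi(re^{i\theta})=\frac{\sigma_1\cos\theta}{\sigma_1^2+\sin^2\theta}\,\bigl(W(r,\theta)-1\bigr),\qquad W(r,\theta)=\sum_{j\ge2}\frac{\sigma_j(\sigma_1^2+\sin^2\theta)}{\sigma_1(\sigma_j^2+\sin^2\theta)} .
\]
We have $\partial_\theta W>0$ for $0<\theta<\pi/2$. By the choice of $y_0$, we have $W(r,\pi/2)>1$ for $r<y_0$, and $W(y_0,\pi/2)=1$. Thus
\begin{equation}\label{eq:arc}
\Re\phi(y_0e^{i\theta})<0\qquad(|\theta|<\pi/2).
\end{equation}
Since $W(r,0)=\sum_{j\ge2}\sigma_1/\sigma_j$ increases with $r$, we get $W(r,0)\le W(y_0,0)<1$. So $\phi<0$ on $(z_1,y_0]$. As $\phi$ is odd, positive on $(0,z_1)$, and has only real zeros, $\omega$ is analytic on $0<|z|\le y_0$.

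For each $r\in(z_1,y_0)$ there is now a unique $\theta(r)\in(0,\pi/2)$ with $W(r,\theta(r))=1$. It depends analytically on $r$, tends to $\pi/2$ as $r\to y_0$, and tends to $0$ as $r\to z_1$ because $\sigma_1\to0$. On the arc $re^{i\theta(r)}$ we have $\partial_\theta\Re\phi>0$, and hence $\phi'\ne0$. Therefore $u=i\omega$ is real and strictly monotone along the arc, and it runs from $0$ to $T:=i\omega(iy_0)>0$. We parametrize the arc by $u$ and extend by conjugation. This defines $\zeta$, and $|\zeta|$ is strictly increasing on $[0,T]$.

The zero of $\omega$ at $z_1$ is simple, so $\zeta$ is analytic at $u=0$ as well. If $\omega-\omega(iy_0)$ vanishes to order $k\ge2$ at $iy_0$, then $\zeta$ is an analytic function of $(T-u)^{1/k}$ near $T$. This proves (i) with $\kappa=1/k$.

To treat $\arg\zeta$, note that $v=y_0/z-z/y_0$ maps the half-disc $\{|z|<y_0,\ \Re z>0\}$ conformally onto $\Re v>0$. With $b=1/(y_0\phi'(0))$, the function $J=bv-\omega$ is analytic on $|z|\le y_0$. By \eqref{eq:arc}, its real part is non-negative on the boundary of the half-disc and not identically zero, so it is positive inside. The Schwarz--Pick lemma then gives
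\[
\left|\frac{dJ}{dv}\right|\le\frac{\Re J}{\Re v}=b\qquad\text{at }z=\zeta(u),\ 0<u<T.
\]
Hence $\Re(d\omega/dv)\ge0$ on the curve. Since $d\omega/du=-i$, it follows that
\[
-\Im v=\left(\frac{y_0}{|\zeta|}+\frac{|\zeta|}{y_0}\right)\sin\arg\zeta
\]
is non-decreasing in $u$. The first factor is strictly decreasing, and (ii) follows.

For (iii), we may take $u\ge0$ and write $\rho\zeta(u)=re^{i\theta}$. If $r\le z_1$, the claim is immediate from \eqref{eq:polar}. Otherwise $\theta>\theta(r)$ by (ii), and so $W(r,\theta)>1$.
\end{proof}

\subsection{Deforming the path of integration}\label{sec:deform}

Fix $y_1\in(y_0,z_2)$ and $\epsilon_0>0$ such that $\omega$ is analytic on $0<|z|\le e^{\epsilon_0}y_1$. Let $\mathcal D$ be the disc $|z|<y_1$ slit along $\pm[z_1,y_1)$. For an integer $m\ge0$ and $0<\epsilon\le\epsilon_0$, we set $\nu=(m+1)e^\epsilon$ and
\begin{equation}\label{eq:K}
K(z)=z^{-m-1}\exp\left(-(m+1)\int_0^z\frac{e^\epsilon\omega(e^\epsilon w)\phi(w)-1}{w}\,dw\right)\qquad(z\in\mathcal D\setminus\{0\}).
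\end{equation}
The integrand is odd, and it is analytic on $|w|\le y_1$ except for simple poles at $\pm z_1$. By construction,
\begin{equation}\label{eq:Kder}
K'(z)/K(z)=-\nu\,\omega(e^\epsilon z)f'(z).
\end{equation}

\begin{prop}\label{prop:key}
Suppose that $\log a$ is analytic and even on $|z|<y_1$, and real on the real axis. Let
\[
k(s)=\Res_{z=0}\,e^{sf(z)}K(z)a(z)f'(z),
\]
which is a polynomial of degree $m$. Then the zeros of $k$ are simple and purely imaginary in each of the following cases:
\begin{itemize}
\item[(i)] $a=1$;
\item[(ii)] $|\log a|\le\beta$ on $|z|<y_1$ and $m\ge m_0$, where $m_0$ depends on $Q$ and $\beta$ but not on $\epsilon$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the contour.} Let $\gamma(u)=e^{-\epsilon}\zeta(u)$. This curve and its mirror image in the imaginary axis form a loop in $\mathcal D$ that winds once around the origin. For $-T<t<T$ put
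\[
F_t(u)=e^{-i\nu tf(\gamma(u))}K(\gamma(u)),\qquad A(t)=\int_{-T}^TF_t(u)\,a(\gamma(u))\,df(\gamma(u)).
\]
For $s=-i\nu t$, the map $z\mapsto-\bar z$ sends $e^{sf}$ and $a$ to their conjugates, $K$ to $(-1)^{m+1}\overline K$, and $f$ to $-\bar f$. Thus $2\pi i\,k(-i\nu t)=A(t)+(-1)^{m+1}\overline{A(t)}$, that is,
\begin{equation}\label{eq:ImA}
\pi i^mk(-i\nu t)=\Im\bigl(i^mA(t)\bigr).
\end{equation}

The function $V(u)=\Im f(\gamma(u))$ is odd, and for $u>0$ Lemma \ref{lem:curve} gives
\begin{equation}\label{eq:dV}
dV=\Im\phi(\gamma)\,d\log|\zeta|+\Re\phi(\gamma)\,d\arg\zeta\ \ge\ \Im\phi(\gamma)\,d\log|\zeta| .
\end{equation}
Hence $V$ is strictly increasing. By \eqref{eq:Kder}, the function $E(u)=F_t(u)/F_t(t)$ satisfies
\begin{equation}\label{eq:dE}
dE=-i\nu(t-u)E\,df(\gamma(u)),\qquad\log|E(u)|=-\nu\int_t^u(w-t)\,dV(w).
\end{equation}
So $|E(u)|<1$ for $u\ne t$, and $E(u)=1+\mathcal O((u-t)^2)$ near $t$.

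\emph{Step 2: integration by parts.} We abbreviate $a(\gamma(u))$ to $\tilde a(u)$. By \eqref{eq:ImA} and \eqref{eq:dE},
\begin{equation}\label{eq:MR}
\pi\nu\,i^mk(-i\nu t)=\Im\bigl(i^{m+1}F_t(t)\tilde a(t)\,(M+R)\bigr),
\end{equation}
where
\[
M=\int_{-T}^T\frac{dE(u)}{t-u},\qquad R=\int_{-T}^Tq(u)\,dE(u),\qquad q(u)=\frac{\tilde a(u)/\tilde a(t)-1}{t-u}.
\]
Integrating by parts, as in van der Corput's lemma, we obtain
\begin{equation}\label{eq:M}
M=\frac{1-E(T)}{T-t}+\frac{1-E(-T)}{T+t}+\int_{-T}^T\frac{1-E(u)}{(t-u)^2}\,du .
\end{equation}
Because $|E(u)|<1$ for $u\neq t$, the two boundary terms and the integrand all have positive real part.

\emph{Step 3: counting sign changes.} A continuous argument of $i^{m+1}F_t(t)\tilde a(t)$ on $[-T,T]$ is
\[
\vartheta(t)=(m+1)\Bigl(\frac\pi2-\arg\gamma(t)\Bigr)-\nu t\Re f(\gamma(t))+\Im\log\bigl(z^{m+1}K(z)a(z)\bigr)\Big|_{z=\gamma(t)} .
\]
The last two terms vanish at $t=\pm T$, where $\gamma(t)$ is purely imaginary. Thus $\vartheta(T)=0$ and $\vartheta(-T)=(m+1)\pi$, and there are points
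\[
T>t_0>\dots>t_m>-T\qquad\text{with}\qquad\vartheta(t_j)=(j+\tfrac12)\pi .
\]
At $t=t_j$, the right side of \eqref{eq:MR} has the sign of $(-1)^j\Re(M+R)$. If $\Re M>|R|$ at each $t_j$, then the real polynomial $i^mk(-i\nu t)$ changes sign $m$ times, and the conclusion follows. In case (i) we have $R=0$, so this case is proved.

\emph{Step 4: an upper bound for $R$.} We turn to case (ii). Below, $C$ denotes constants that depend only on $Q$ and $\beta$, and $\Delta=T-|t|$. Cauchy's estimates and Lemma \ref{lem:curve}(i) give
\[
|\tilde a|^{\pm1}\le C,\qquad|\tilde a^{(j)}(u)|\le C(T-|u|)^{\kappa-j}\quad(j=1,2).
\]
We write
\[
q(u)=-\frac1{\tilde a(t)}\int_0^1\tilde a'(t+\tau(u-t))\,d\tau,
\]
and note that $T-|t+\tau(u-t)|\ge(1-\tau)\Delta$. Differentiating under the integral and substituting $w=t+\tau(u-t)$, we get
\[
\int_{-T}^T|q'(u)|\,du\le C\int_0^1\int_{|w|\le T-(1-\tau)\Delta}|\tilde a''(w)|\,dw\,d\tau\le C\int_0^1\bigl((1-\tau)\Delta\bigr)^{\kappa-1}d\tau\le C\Delta^{\kappa-1}.
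\]
Likewise $\sup|q|\le C\Delta^{\kappa-1}$. Since $|E|\le1$, integration by parts gives
\begin{equation}\label{eq:R}
|R|\le C_1\Delta^{\kappa-1},
\end{equation}
with $C_1$ depending only on $Q$ and $\beta$.

\emph{Step 5: a lower bound for $\Re M$.} Let $t=t_j$. We assume $t\ge0$; the case $t<0$ is the same, with $-T$ in place of $T$. The number $i^{m+1}F_t(T)$ is real, while $i^{m+1}F_t(t)\tilde a(t)$ is purely imaginary. Hence $E(T)/\tilde a(t)$ is purely imaginary. As $\tilde a(T)$ is real and $|\tilde a(t)-\tilde a(T)|\le C\Delta^\kappa$, it follows that $|\Re E(T)|\le C\Delta^\kappa$. Now \eqref{eq:M} gives
\[
\Re M\ge(1-C\Delta^\kappa)/\Delta .
\]
By \eqref{eq:R}, there is a $\Delta_0>0$, depending only on $Q$ and $\beta$, such that $\Re M>|R|$ whenever $\Delta\le\Delta_0$.

Suppose finally that $\Delta>\Delta_0$. Fix $\eta\in(0,\Delta_0)$ with $1/(2\eta)>C_1\Delta_0^{\kappa-1}$. By \eqref{eq:polar} we have $\Im\phi(re^{i\theta})\ge\sin\theta/\cosh\ell_1$ in the upper half-plane. So $\Im\phi(\gamma(u))$ has a positive lower bound on $[\eta/2,T]$ that is independent of $\epsilon$. Since $|\zeta|$ is continuous and strictly increasing, \eqref{eq:dV} yields
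\[
V(t+\eta)-V(t+\eta/2)\ge c_1>0,
\]
with $c_1$ independent of $t$, $m$ and $\epsilon$. By \eqref{eq:dE}, we have $|E(u)|\le e^{-c_1\eta\nu/2}\le1/2$ on $[t+\eta,T]$ once $m$ is large. Then \eqref{eq:M} gives
\[
\Re M\ge\frac12\left(\frac1{T-t}+\int_{t+\eta}^T\frac{du}{(u-t)^2}\right)=\frac1{2\eta}>|R|.\qedhere
\]
\end{proof}

\subsection{The zeros of the polynomials $H_n$}\label{sec:zeros}

Before applying Proposition \ref{prop:key}, we remove the two trivial zeros.

\begin{lem}\label{lem:trivial}
For $n>d$ there is a real even polynomial $N_n$ such that, with $x=1/2-s$,
\[
\frac{H_n(x)}{n!}=\frac{x(x-1)}{n^2}\,\Res_{z=0}\,e^{sf(z)}\frac{z^{1-n}N_n(z)}{\sqrt{Q(z)Q(-z)}}\,f'(z).
\]
Moreover, $N_n(z)\to f'(z)Q(z)Q(-z)$ locally uniformly as $n\to\infty$.
\end{lem}

\begin{proof}
Write $Q(z)=\sum_kq_kz^k$ and $S(z)=\sqrt{Q(z)Q(-z)}$. The polynomial $P(z)=\sum_kq_kz^k/(n-k)$ satisfies $(z^{-n}P(\pm z))'=-z^{-n-1}Q(\pm z)$. Put
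\[
L_\pm=z^{-n}\bigl(e^{f/2}P(z)\pm e^{-f/2}P(-z)\bigr).
\]
Since $e^{\pm f/2}Q(\pm z)=S$, we have
\[
L_-'=\tfrac12f'L_+,\qquad L_+'=\tfrac12f'L_--2z^{-n-1}S .
\]
Integrating by parts twice, we find that
\[
\frac{H_n(x)}{n!}=\Res_{z=0}\,e^{sf}z^{-n-1}S=\Res_{z=0}\,e^{sf}\bigl(\tfrac14f'L_--\tfrac12L_+'\bigr)=\bigl(\tfrac14-s^2\bigr)\Res_{z=0}\,e^{sf}L_-f' .
\]
Here $\frac14-s^2=x(1-x)$, and $L_-=-n^{-2}z^{1-n}N_n/S$ with
\[
N_n(z)=\frac{n^2}{z}\bigl(Q(z)P(-z)-Q(-z)P(z)\bigr).
\]
Finally, $nP(z)=Q(z)+zQ'(z)/n+\mathcal O(n^{-2})$. Therefore $N_n$ tends to $-Q(z)Q'(-z)-Q(-z)Q'(z)$, which equals $f'(z)Q(z)Q(-z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(i)]
Let $m=n-2$. Since $\omega(e^\epsilon z_1)=-\epsilon+\mathcal O(\epsilon^2)$, for large $n$ we can choose a positive $\epsilon=\mathcal O(1/n)$ with
\begin{equation}\label{eq:eps}
(m+1)e^\epsilon\omega(e^\epsilon z_1)=-\tfrac12 .
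\end{equation}
With $K$ as in \eqref{eq:K}, we define $a_n$ on $\mathcal D$ by $Ka_n=z^{1-n}N_n/S$. Then
\[
\frac{a_n'}{a_n}=\frac{N_n'}{N_n}-\frac{S'}{S}+(m+1)\frac{e^\epsilon\omega(e^\epsilon z)\phi(z)-1}{z}.
\]
The limit $f'(z)Q(z)Q(-z)$ of $N_n$ has no zero in $|z|\le y_1$. So for large $n$ the only possible singularities of $a_n'/a_n$ in this disc are simple poles at $\pm z_1$. As $f'=\phi/z$ has residue $-1$ at $z_1$, the residue of $a_n'/a_n$ there is
\[
-\tfrac12-(m+1)e^\epsilon\omega(e^\epsilon z_1),
\]
which vanishes by \eqref{eq:eps}. The function $a_n'/a_n$ is odd, so it is analytic on the whole disc.

On $|z|=y_1$ we have $e^\epsilon\omega(e^\epsilon z)\phi(z)-1=\mathcal O(1/n)$. By the maximum principle, $a_n'/a_n$ is bounded on the disc, uniformly in $n$. Also $a_n(0)=N_n(0)\to f'(0)>0$. Thus $\log a_n$ is analytic, even, real on the real axis, and uniformly bounded. The assertion about $H_n$ now follows from Lemma \ref{lem:trivial} and Proposition \ref{prop:key}(ii).

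For $p=0$ and any $n\geq1$, one integration by parts gives
\[
\frac{H_n^{(0)}(-s)}{n!}=\frac sn\Res_{z=0}\,e^{sf}z^{-n}f'.
\]
Take $m=n-1$ and $a=1$, and let $\epsilon\to0$. Then $z^nK(z)\to1$ uniformly near the origin, so the last residue is a limit of the polynomials $k$ of Proposition \ref{prop:key}(i). It has the same degree as they do, and hence its zeros are purely imaginary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(ii)]
Suppose that the assertion fails. By Lemma \ref{lem:cont}, $\psi$ continues analytically to the open first quadrant. The function $\omega$ maps $(0,z_1)$ onto $(0,\infty)$ with non-zero derivative. So $\psi$ also continues along the positive real axis, as the inverse of this map. By reflection, $\psi$ is analytic in $\Re s>0$, and $\psi((0,\infty))=(0,z_1)$.

Let $\Omega$ be the component containing $(0,z_1)$ of the open set where $\omega$ is finite and $\Re\omega>0$. By the identity theorem, $\psi(\omega(z))=z$ on $\Omega$. Since $\omega$ is real on the real axis, every real point of $\Omega$ lies in $(0,z_1)$. We reach a contradiction by showing that $r_*=\sqrt{z_1z_2}$ belongs to $\Omega$.

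When $r=r_*$, the first two terms of \eqref{eq:polar} have opposite real parts, and $\ell_j<0$ for $j\geq3$. As $d\geq3$, we conclude that $\Re\phi(r_*e^{i\theta})>0$ for $|\theta|<\pi/2$, and that $\phi'(ir_*)>0$. Because \eqref{eq:crit} fails, $\phi'(ir)>0$ on all of $[z_1/2,r_*]$. By compactness there is a $\theta_0<\pi/2$ such that $\Re\phi(re^{i\theta_0})>0$ for these $r$.

Now follow the circle $|z|=z_1/2$ from the real axis to the ray $\arg z=\theta_0$, then this ray out to $|z|=r_*$, and then that circle back to the real axis. Along this path $\Re\phi>0$. Hence $r_*\in\Omega$, and the proof is complete.
\end{proof}

\end{document}
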